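\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\eps=\varepsilon
\renewcommand{\d}{\partial}
\renewcommand{\div}{{\rm div\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\with}{\quad\hbox{with}\quad}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\title[Large solutions with variable viscosity]{Global large solutions and high viscosity limit for the two-dimensional compressible Navier-Stokes equations with viscosity proportional to the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional barotropic compressible Navier-Stokes equations with shear viscosity proportional to the density, zero bulk viscosity and any adiabatic exponent $\gamma\geq1$. For arbitrarily large smooth data with positive density and no symmetry, we prove that the solution is global once the viscosity is large enough. On the torus, the nonlocal transport equation obtained in the high viscosity limit is globally well-posed for large data, and the density converges to its solution uniformly in space and time. We also prove that, whatever the viscosity, a solution can lose regularity only by forming vacuum. The proofs rest on a transport law for the Gauss curvature of the metric $\rho\,|dx|^2$.
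\end{abstract}
\maketitle

This paper is about the system
$$\left\{\begin{aligned}
&\d_t\rho+\div(\rho u)=0,\\
&\rho(\d_tu+u\cdot\nabla u)-\nu\,\div(\rho\,\bS u)+\nabla(P(\rho))=0,
\end{aligned}\right.\leqno(CNS_\nu)$$
posed in $\Omega=\R^2$ or $\Omega=\T^2=\R^2/\Z^2$. The unknowns are the density $\rho>0$ and the velocity $u$. The number $\nu>0$ is the kinematic viscosity, and
$$\bS u:=\nabla u+(\nabla u)^{\top}-(\div u)\,{\rm Id},\qquad P(\rho):=\frac{\rho^\gamma-1}\gamma\with\gamma\geq1.$$
Up to the factor $\nu$, the viscosity coefficients are $\mu(\rho)=\rho$ and $\lambda(\rho)=-\rho$. Thus the viscous stress is trace-free, which is Stokes' hypothesis. For $\gamma=2$, this is the law of a planar monatomic gas of Maxwell molecules after the usual isentropic reduction \cite{LXY}: the viscosity is proportional to the temperature, and the temperature to the density.
\smallbreak
Danchin \cite{D26} recently justified the limit $\nu\to\infty$ for general coefficients $\mu(\rho)$ and $\lambda(\rho)$, when the density is close to a constant in a critical Besov space. (For weak solutions with constant coefficients, see Yu \cite{Yu}.) On time scales of order $\nu$, the density obeys a damped transport equation, whose damping is nonlocal for variable viscosity. Three questions are left open in \cite[Remarks 1.2 and 1.3]{D26}. Is the solution global for large $\nu$ if the density is far from a constant? For variable viscosity, is the limit equation globally well-posed for large data? And is the convergence then uniform?
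\medbreak
We briefly recall what is known. Small perturbations of a constant state give global solutions \cite{MN,D00}. For \emph{constant shear viscosity}, large variations of the density are handled through the effective viscous flux \cite{Hoff,PLL}. That tool yields classical solutions with small energy and large oscillations \cite{HLX}, and regularity criteria that involve the density alone \cite{Des,SWZ}. It also gives large planar solutions if the bulk viscosity grows fast enough with the density \cite{VK,LLY}.

For \emph{variable shear viscosity}, the effective flux no longer gains regularity. The main substitute is the entropy of Bresch and Desjardins \cite{BD}. It requires $\lambda=2(\rho\mu'-\mu)$, which fails here, and it leads to global weak solutions \cite{VY,BVY}. Global regularity for large data has lately been obtained under radial symmetry by Chen, Zhang and Zhu \cite{CZZ}, by Lei \cite{Lei} and by K. Li \cite{Li}. The last work, the closest to our model, treats planar radial flows without swirl whose viscosities are proportional to $\rho^\delta$ with $1/2\leq\delta\leq1$. In dimension three, smooth solutions may implode \cite{MRRS,CLZ}. Without symmetry and away from vacuum, we know of no global regularity theorem for the barotropic equations in which the shear viscosity may vary by an arbitrary factor.

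We prove such a theorem for $(CNS_\nu)$, and answer the three questions affirmatively for this system, the last two in the periodic setting. We also show that, at any viscosity, no singularity forms as long as the density is bounded from below.

\section{Results}

We call the data \emph{smooth} if $(\log\rho_0,u_0)\in H^s(\Omega)$ for some integer $s\geq5$. On $\T^2$ we always assume that
\begin{equation}\label{eq:norm}
\int\rho_0=1\andf\int\rho_0u_0=0,
\end{equation}
which can be arranged by a rescaling and a Galilean transformation. By the classical theory of hyperbolic-parabolic systems \cite{VH}, smooth data generate a unique maximal solution, with $(\log\rho,u)\in\mathcal C([0,T^*);H^s)$ and $\nabla u\in L^2_{loc}([0,T^*);H^s)$. If $T^*<\infty$, then its $H^s$ norm is unbounded. The initial energy is
$$E_0:=\int\Bigl(\frac12\rho_0|u_0|^2+\Pi(\rho_0)\Bigr),\quad\hbox{where}\quad\Pi''(\rho)=\rho^{\gamma-2},\quad\Pi(1)=\Pi'(1)=0.$$

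As in \cite{D26}, one expects $(\rho,\nu u)(\nu t,x)$ to tend, as $\nu\to\infty$, to a solution $(q,v)$ of
\begin{equation}\label{eq:limit}
\d_tq+\div(qv)=0,\qquad\div(q\,\bS v)=\nabla(P(q)),\qquad\int qv=0.
\end{equation}
For constant coefficients, $\div v$ would be a local function of $q$, up to a function of time, and $q$ would obey a maximum principle. Here $\div v$ is a composition of singular integrals. Our starting point is that a local law reappears at the level of \emph{second} derivatives. For a density $\rho$, set
\begin{equation}\label{def:kappa}
n:=\log\rho,\qquad\kappa:=-\frac{\Delta n}\rho\andf g:=\frac{|\nabla n|^2}\rho\cdotp
\end{equation}
The function $\kappa$ is twice the Gauss curvature of the metric $\rho\,|dx|^2$. For the density $q$ in \eqref{eq:limit}, these quantities satisfy
\begin{equation}\label{eq:kappalimit}
(\d_t+v\cdot\nabla)\kappa=q^{\gamma-1}\bigl((\gamma-1)g-\kappa\bigr).
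\end{equation}
No derivative of $v$ appears in \eqref{eq:kappalimit}. Its counterpart for $(CNS_\nu)$ leads to our main result.

\begin{thm}\label{thm:main}
Let $\gamma\geq1$ and $M>0$. There exist $\nu_0$ and $C$, depending only on $\gamma$ and $M$, with the following property. If $\nu\geq\nu_0$ and if $(\rho_0,u_0)$ are smooth data on $\R^2$ or $\T^2$ such that
\begin{equation}\label{eq:data}
E_0+\|\rho_0^{-1}\Delta\log\rho_0\|_{L^\infty}+\|\nabla u_0\|_{L^\infty}\leq M,
\end{equation}
then the solution $(\rho^\nu,u^\nu)$ of $(CNS_\nu)$ is global and, for all $t\geq0$,
\begin{equation}\label{eq:unif}
\|\log\rho^\nu(t)\|_{W^{1,\infty}}+\|\Delta\log\rho^\nu(t)\|_{L^\infty}+\|u^\nu(t)\|_{W^{1,\infty}}\leq C.
\end{equation}
On $\T^2$, the following also holds.
\begin{enumerate}
\item Let $q_0$ be any density of mass $1$ such that $\log q_0$ and $\Delta\log q_0$ are bounded. Then \eqref{eq:limit} has a global solution with initial density $q_0$, such that $\log q$ and $\Delta\log q$ are bounded on $\R_+\times\T^2$. It is unique in the class $\log q\in L^\infty_{loc}(\R_+;W^{1,\infty})$. Moreover, $q(t)$ tends to $1$ exponentially fast in $W^{1,\infty}$, and is $C^\infty$ if $q_0$ is.
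\item If $q_0=\rho_0$, then
\begin{gather}
\sup_{t\geq0}\|\rho^\nu(\nu t)-q(t)\|_{L^2}+\int_0^\infty\|\nu u^\nu(\nu t)-v(t)\|_{H^1}\,dt\leq C\nu^{-1},\label{eq:rate}\\
\sup_{t\geq0}\|\rho^\nu(\nu t)-q(t)\|_{L^\infty}\leq C\nu^{-1/2}.\label{eq:rateinf}
\end{gather}
\end{enumerate}
\end{thm}

The second result has no restriction on the viscosity or on the size of the data.

\begin{thm}\label{thm:vacuum}
Let $\gamma\geq1$ and $\nu>0$. If the solution of $(CNS_\nu)$ generated by smooth data on $\R^2$ or $\T^2$ has a finite lifespan $T^*$, then
$$\inf_{[0,T^*)\times\Omega}\rho=0.$$
\end{thm}

\begin{rmq}
All smooth data satisfy \eqref{eq:data} for some $M$. In particular, the ratio between the largest and smallest values of the viscosity is arbitrary.
\end{rmq}
\begin{rmq}
In Theorem \ref{thm:vacuum}, no upper bound on the density is assumed. Away from vacuum, implosion is therefore impossible, and so is the blow-up of derivatives at bounded density.
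\end{rmq}
\begin{rmq}
We do not know whether vacuum can form when $\nu$ is not large. The threshold $\nu_0$ comes from a compactness argument and is not explicit. Our proof uses both $\mu=-\lambda=\rho$ and the dimension, so the questions of \cite{D26} are not settled here for general viscosity laws.
\end{rmq}
\begin{rmq}
Behind \eqref{eq:kappalimit} is a classical fact of geometry: when a metric on a surface is deformed with fixed area form, the variation of its curvature is a double divergence (see Fujiki \cite{Fuj} and Donaldson \cite{Don}). For $(CNS_\nu)$ we use the divergence of $u+\nu\nabla\log\rho$, a field of the type introduced by Kanel' \cite{Kanel} and by Bresch and Desjardins \cite{BD}. Our study of the equation $-\Delta n=\kappa e^n$ is in the spirit of Brezis and Merle \cite{BM}.
\end{rmq}

\subsection*{Notation}
We write $D_t:=\d_t+u\cdot\nabla$ and $f_\pm:=\max(\pm f,0)$, and $A\lesssim B$ stands for $A\leq CB$. Matrices carry the Euclidean norm, so that $|\div u|\leq\sqrt2\,|\nabla u|$ and $2|\det\nabla u|\leq|\nabla u|^2$. Functions on $\T^2$ are identified with periodic functions on $\R^2$. The mean of $f$ on the circle $\d B(x,r)$ is denoted by $\langle f\rangle_{x,r}$. We say that a family $(f_j)$ of nonnegative functions \emph{does not concentrate} if
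$$\lim_{r\to0}\ \sup_{j,x}\int_{B(x,r)}f_j=0.$$

\section{The proof of the main result}\label{s:main}

We first derive the equation for the curvature. It bounds $\kappa$ from below, and hence $\rho$ from below. From above it only gives, roughly, $\kappa\leq(\gamma-1)\sup g$, and $g$ has the same scaling as $\kappa$. The core of the proof is to show that this inequality nevertheless bounds $g$. The energy limits the mass of $-\Delta n$ in a small disc to about $4\pi/\gamma$, and a Liouville-type lemma shows that this is enough for every $\gamma$. A bootstrap argument then gives global existence. The last two subsections deal with decay and with the limit $\nu\to\infty$.

\subsection{The curvature equation}
Set $\eps:=\nu^{-1}$ and $(\rho,u)(t,x):=(\rho^\nu,\eps u^\nu)(\eps t,x)$. Since $\div\bS u=\Delta u$, the system becomes
\begin{equation}\label{eq:nu}
D_tn+\div u=0,\qquad D_tu-\Delta u-\bS u\,\nabla n+\alpha\nabla n=0\with\alpha:=\eps^2\rho^{\gamma-1},
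\end{equation}
and $u(0)=\eps u_0$. As $\bS u$ is symmetric and trace-free, we have $\bS u:\nabla u=\frac12|\bS u|^2$. Hence $\|\bS u\|_{L^2}^2=2\|\nabla u\|_{L^2}^2$, and the energy balance reads
\begin{equation}\label{eq:energy}
\int\Bigl(\frac12\rho|u|^2+\eps^2\Pi(\rho)\Bigr)(t)+\frac12\int_0^t\!\!\int\rho\,|\bS u|^2=\eps^2E_0.
\end{equation}
The usual commutator and tame product estimates, with $\bS u\,\nabla n$ and $\alpha\nabla n$ measured in $H^{s-1}$, give
$$\frac12\frac d{dt}\|(n,u)\|_{H^s}^2+\|\nabla u\|_{H^s}^2\leq C\|(n,u)\|_{H^s}\bigl(\|(n,u)\|_{H^s}+\|\nabla u\|_{H^s}\bigr).$$
Here $C$ depends on the solution only through $\|n\|_{W^{1,\infty}}$ and $\|\nabla u\|_{L^\infty}$. Consequently,
\begin{equation}\label{eq:cont}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\bigl(\|n(t)\|_{W^{1,\infty}}+\|\nabla u(t)\|_{L^\infty}\bigr)=\infty.
\end{equation}

\begin{lem}\label{l:k}
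Let $(n,u)$ be a smooth solution of \eqref{eq:nu}. Then the effective curvature $k:=\kappa-\rho^{-1}\div u$ satisfies
\begin{equation}\label{eq:k}
D_tk+\alpha k=\alpha\Bigl((\gamma-1)g-\frac{\div u}\rho\Bigr)-\frac{2\det\nabla u}\rho\cdotp
\end{equation}
\end{lem}
\begin{proof}
The Laplacian of the mass equation is
$$D_t\Delta n+\Delta u\cdot\nabla n+2\nabla u:\nabla^2n+\Delta\div u=0.$$
On the other hand,
$$\div(\Delta u+\bS u\,\nabla n)=\Delta\div u+\Delta u\cdot\nabla n+2\nabla u:\nabla^2n-\div u\,\Delta n.$$
Comparing the two lines gives
\begin{equation}\label{eq:key}
\div(\Delta u+\bS u\,\nabla n)=-(D_t+\div u)\Delta n.
\end{equation}
In dimension two, $\div D_tu=(D_t+\div u)\div u-2\det\nabla u$. Moreover, $\div(\alpha\nabla n)=\alpha\rho\,((\gamma-1)g-\kappa)$. The divergence of the velocity equation is therefore
$$(D_t+\div u)(\Delta n+\div u)=2\det\nabla u-\alpha\rho\,\bigl((\gamma-1)g-\kappa\bigr).$$
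The left-hand side equals $-\rho D_tk$, whence \eqref{eq:k}.
\end{proof}

We shall integrate \eqref{eq:k} along trajectories with the following consequence of Duhamel's formula. If $k'+\alpha k=\alpha f+h$ on $[0,t]$ and $\alpha\geq0$, then
\begin{equation}\label{eq:ode}
\min\bigl(k(0),\inf f\bigr)-\int_0^t|h|\leq k(t)\leq\max\bigl(k(0),\sup f\bigr)+\int_0^t|h|.
\end{equation}

\subsection{A Liouville-type lemma}

\begin{lem}\label{l:liouville}
Let $\beta>1$. There is no $m\in C^1(\R^2)$ such that $m(0)=0$, $|\nabla m(0)|=1$ and
$$|\nabla m|^2\leq e^m,\qquad0\leq-\Delta m\leq(\beta-1)e^m,\qquad\int_{\R^2}(-\Delta m)\leq\frac{4\pi}\beta\cdotp$$
\end{lem}
\begin{proof}
Suppose that $m$ exists. After a rotation, $\nabla m(0)=(1,0)$. Put $\sigma:=-\Delta m\in L^1\cap L^\infty_{loc}$ and
$$m_0(y):=\frac1{2\pi}\int\log\frac{|z|}{|y-z|}\,\sigma(z)\,dz.$$
For $|y|<R$ the logarithm is at most $R/|y-z|$. So the mean of $(m_0)_+$ on $B(0,R)$ is bounded independently of $R$. Since $e^{-m/2}$ is $\frac12$-Lipschitz, we also have $m(y)\geq-2\log(1+|y|/2)$. Hence the negative part of the harmonic function $m-m_0$ has mean $O(\log R)$ on $B(0,R)$. By the mean value property, so has its absolute value, and $m-m_0$ is constant. Differentiating at the origin yields
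\begin{equation}\label{eq:2pi}
2\pi=\int\frac{z_1}{|z|^2}\,\sigma(z)\,dz.
\end{equation}
Let $\psi(z):=z_1/|z|^2-\beta/4$. The set $\bD:=\{\psi>0\}$ is a disc of diameter $4/\beta$ with $0\in\d\bD$. The function $\psi$ is harmonic there, $|\nabla\psi|=|z|^{-2}$, and
$$\int_\bD\psi=\int_{-\pi/2}^{\pi/2}\int_0^{\frac4\beta\cos\theta}\Bigl(\cos\theta-\frac{\beta r}4\Bigr)dr\,d\theta=\frac\pi\beta\cdotp$$
From \eqref{eq:2pi} and the bound on $\int\sigma$, we get
\begin{equation}\label{eq:lowerpi}
\int_\bD\psi\sigma\geq2\pi-\frac\beta4\int\sigma\geq\pi.
\end{equation}

Now let $w:=e^{-m}-1+m\geq0$. It belongs to $W^{2,p}_{loc}$ for all finite $p$, and $\Delta w=e^{-m}(|\nabla m|^2+\sigma)-\sigma$. Near the origin, $w=O(|z|^2)$ and $\nabla w=O(|z|)$. Green's formula on $\bD\setminus B(0,r)$ thus gives, as $r\to0$,
$$\int_\bD\psi\,\Delta w=\int_{\d\bD}\frac w{|z|^2}\cdotp$$
Using $e^{-m}\sigma\leq\beta-1$, we deduce that
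$$\int_\bD\psi\sigma\leq\beta\int_\bD\psi-\int_\bD\psi\,\bigl(1-e^{-m}|\nabla m|^2\bigr)-\int_{\d\bD}\frac w{|z|^2}\cdotp$$
The first term on the right equals $\pi$, and the other two integrands are nonnegative. By \eqref{eq:lowerpi}, both vanish. Hence $m=0$ on $\d\bD$, and $|\nabla m|^2=e^m>0$ throughout $\bD$. This is impossible, because a function which is constant on $\d\bD$ has a critical point in $\bD$.
\end{proof}

\subsection{Estimates at fixed time}
No evolution equation is used in this subsection. A density $\rho$ is called \emph{admissible} if $n\in H^5(\Omega)$, if $\int\Pi(\rho)\leq M$ and, in the periodic case, if $\int\rho=1$. Admissible densities satisfy
\begin{equation}\label{eq:loc}
\sup_x\int_{B(x,R)}\bigl(\rho^\gamma+\rho\,|\log\rho|\bigr)\leq C(\gamma,M,R).
\end{equation}
In particular, neither $\rho$ nor $\rho^{\gamma-1}$ concentrates. We keep the notation \eqref{def:kappa} and set $G:=\max_\Omega g$.

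The velocities in the next statement are only needed in Section \ref{s:any}.

\begin{prop}\label{p:static}
There is no sequence of admissible densities $\rho_j$ and of vector fields $u_j\in H^5(\Omega)$ with the following three properties.
\begin{enumerate}
\item[(a)] The sequence $(1/\rho_j)$ is bounded in $L^\infty$, and $(u_j)$ is bounded in $L^2$.
\item[(b)] Setting $\sigma_j:=-\Delta n_j-\div u_j$, the family $(\sigma_j)_-$ does not concentrate. If $\gamma=1$, neither does $(\sigma_j)_+$.
\item[(c)] $G_j\to\infty$ and, uniformly on $\Omega$,
$$\rho_j^{-1}|\nabla u_j|=o(G_j),\qquad-o(G_j)\leq\kappa_j\leq(\gamma-1)G_j+o(G_j).$$
\end{enumerate}
\end{prop}
\begin{proof}
Assume that there is such a sequence. Put $\beta:=\gamma$ if $\gamma>1$, and $\beta:=2$ if $\gamma=1$.

\subsubsection*{Step 1: The mass in small discs}
We have $\frac d{dr}\langle n_j\rangle_{x,r}=\frac1{2\pi r}\int_{B(x,r)}\Delta n_j$. We integrate this identity, and treat $\div u_j$ with the divergence theorem and the Cauchy-Schwarz inequality. For $0<r<R\leq1/2$, this gives, uniformly in $j$ and $x$,
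\begin{equation}\label{eq:means}
\langle n_j\rangle_{x,r}-\langle n_j\rangle_{x,R}=\frac1{2\pi}\int_r^R\Bigl(\int_{B(x,\tau)}\sigma_j\Bigr)\frac{d\tau}\tau+O\Bigl(\sqrt{\log(R/r)}\Bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:mass}
\limsup_{r\to0}\ \sup_{j,x}\int_{B(x,r)}(\sigma_j)_+\leq\frac{4\pi}\beta\cdotp
\end{equation}
For $\gamma=1$ this follows from (b). Let $\gamma>1$ and $\eta>0$. Fix $R$ such that $\int_{B(x,R)}(\sigma_j)_-\leq\eta$ for all $j$ and $x$, and let $r<R/2$. By \eqref{eq:loc}, there is $r'\in[r,2r]$ such that $\langle\rho_j^\gamma\rangle_{x,r'}\leq Cr^{-2}$. Jensen's inequality, \eqref{eq:means} and the lower bound on $n_j$ then imply
$$\frac2\gamma\log\frac1r+C\geq\langle n_j\rangle_{x,r'}\geq\frac1{2\pi}\Bigl(\int_{B(x,r)}(\sigma_j)_+-\eta\Bigr)\log\frac R{r'}-C\sqrt{\log\frac R{r'}}-C.$$
Letting $r\to0$ and then $\eta\to0$ proves \eqref{eq:mass}.

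\subsubsection*{Step 2: Rescaling}
Let $x_j$ be a maximum point of $g_j$, and $r_j:=|\nabla n_j(x_j)|^{-1}$. Then $r_j^2\rho_j(x_j)G_j=1$, so that $r_j\to0$ by (a). Define
$$m_j(y):=n_j(x_j+r_jy)-n_j(x_j)\andf f_j:=e^{-m_j}.$$
Evaluating the right-hand sides at $x_j+r_jy$, we have
\begin{equation}\label{eq:scaled}
f_j|\nabla m_j|^2=\frac{g_j}{G_j}\leq1,\qquad-f_j\Delta m_j=\frac{\kappa_j}{G_j},\qquad\Delta f_j=\frac{g_j+\kappa_j}{G_j}\cdotp
\end{equation}
Thus $\sqrt{f_j}$ is $\frac12$-Lipschitz, $f_j(0)=1$, and $\Delta f_j$ is bounded by (c). After extraction, $f_j\to f$ in $C^1_{loc}(\R^2)$.

\subsubsection*{Step 3: The limit does not vanish}
The Lipschitz bound gives $m_j(y)\geq-2\log(1+|y|/2)$ everywhere, and $m_j\leq2\log2$ on the closed unit disc. By \eqref{eq:means} and (b), the means $\langle m_j\rangle_{0,\Lambda}$ are then bounded from above for large $j$, locally uniformly in $\Lambda\geq1$. Hence $(m_j)$ is bounded in $L^1_{loc}$.

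Suppose that $f(y_0)=0$. Choose $\Lambda_j\in[1,2]$ such that $\langle m_j\rangle_{y_0,\Lambda_j}\leq C$. For fixed $r\in(0,1)$, \eqref{eq:means} and \eqref{eq:mass} give
$$\limsup_j\,\langle m_j\rangle_{y_0,r}\leq\frac2\beta\log\frac2r+C\sqrt{\log\frac2r}+C,$$
with $C$ independent of $r$. But $\sqrt{f(y)}\leq|y-y_0|/2$, so the left-hand side is at least $2\log(2/r)$. As $\beta>1$, this is absurd for small $r$.

\subsubsection*{Step 4: Conclusion}
We now know that $m_j\to m:=-\log f$ in $C^1_{loc}$. By (c), we have $r_j^2|\nabla u_j(x_j+r_jy)|=o(1)/f_j(y)$, which tends to $0$ locally uniformly. So $r_j^2\sigma_j(x_j+r_j\cdot)$ converges to $-\Delta m$ in the sense of distributions. In view of (c), \eqref{eq:scaled} and \eqref{eq:mass}, the function $m$ has all the properties listed in Lemma \ref{l:liouville}. This is a contradiction.
\end{proof}

\begin{cor}\label{c:static}
Let $K>0$. There are positive constants $\rho_*$ and $G_*$, depending only on $\gamma$, $M$ and $K$, such that the following holds for every admissible density.
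\begin{enumerate}
\item[(i)] If $\kappa\geq-K$, then $\rho\geq\rho_*$.
\item[(ii)] If $-K\leq\kappa\leq K+(\gamma-1)G$, then $G\leq G_*$.
\item[(iii)] If $G\leq A$, then $\rho\leq C(\gamma,M,A)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) There are $R,c>0$ such that every disc of radius $R$ meets $\{\rho\geq1/2\}$ in a set of measure at least $c$. On $\R^2$, this is because $|\{\rho<1/2\}|\leq M/\Pi(1/2)$. On $\T^2$, it follows from $\int_{\{\rho\geq1/2\}}\rho\geq1/2$ and \eqref{eq:loc}.

We may assume that $\inf n<0$, so that the infimum is attained at some $x_0$. We use $\Delta n\leq K\rho$, Young's inequality $\rho b\leq\rho\log\rho+e^b$, and \eqref{eq:loc}. For $r\leq R$, they give
$$\langle n\rangle_{x_0,r}-n(x_0)=\frac1{2\pi}\int_{B(x_0,r)}\log\frac r{|x-x_0|}\,\Delta n\,dx\leq C.$$
So the integral of $n-n(x_0)\geq0$ over $B(x_0,R)$ is bounded. That integral is at least $c\,(-n(x_0)-\log2)$, whence (i).

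(ii) Otherwise there is a sequence with $G_j\to\infty$. Take $u_j=0$. Then $(\sigma_j)_-\leq K\rho_j$, and $|\sigma_j|\leq K\rho_j$ if $\gamma=1$. Together with (i), this contradicts Proposition \ref{p:static}.

(iii) The function $\rho^{-1/2}$ is $\frac12\sqrt A$-Lipschitz. Hence
$$\int_{B(x,1)}\rho\geq\int_{|y|<1}\Bigl(\rho(x)^{-1/2}+\tfrac12\sqrt A\,|y|\Bigr)^{-2}dy.$$
The left-hand side is bounded by \eqref{eq:loc}, while the right-hand side tends to infinity with $\rho(x)$.
\end{proof}

\subsection{Global existence}
Until the end of Section \ref{s:main}, constants depend only on $\gamma$ and $M$, and $\eps\leq1$. By \eqref{eq:energy}, $\rho(t)$ is admissible for all $t<T^*$. Fix $K:=M+1$. According to Corollary \ref{c:static}, there is $L$ such that, for admissible densities,
\begin{equation}\label{eq:L}
\kappa\geq-K\ \hbox{ and }\ G\leq G_*\quad\Longrightarrow\quad\|n\|_{W^{1,\infty}}\leq L.
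\end{equation}
By \eqref{eq:data} and part (ii) of the corollary, this applies to $\rho_0$. We shall also use the inequality
\begin{equation}\label{eq:GN}
\|u\|_{L^\infty}\lesssim\|u\|_{L^2}^{1/2}\|\nabla u\|_{L^\infty}^{1/2}+\|u\|_{L^2},
\end{equation}
which shows in particular that $\|u(0)\|_{L^\infty}\lesssim\eps$. Let $T<T^*$ be such that
\begin{equation}\label{eq:boot}
\|n(t)\|_{W^{1,\infty}}\leq2L\andf\|u(t)\|_{L^\infty}\leq1\quad\hbox{on }\ [0,T].
\end{equation}
We improve both bounds when $\eps$ is small, independently of $T$.

\subsubsection*{Estimates for the velocity}
From \eqref{eq:energy} and \eqref{eq:boot}, we have
\begin{equation}\label{eq:uL2}
\|u\|_{L^\infty(0,T;L^2)}+\|\nabla u\|_{L^2(0,T;L^2)}\lesssim\eps.
\end{equation}
Let $y(t):=\|\nabla u(t)\|_{L^\infty}$. By \eqref{eq:nu}, $F:=\d_tu-\Delta u$ satisfies $|F|\lesssim y+\eps^2$. We apply Duhamel's formula to $\d_tu-\Delta u+\Lambda u=F+\Lambda u$, together with the two-dimensional bound
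$$\|\nabla e^{t\Delta}f\|_{L^\infty}\lesssim t^{-1/2}\min\bigl(\|f\|_{L^\infty},\|\nabla f\|_{L^2}\bigr).$$
With $\omega(t):=Ct^{-1/2}e^{-\Lambda t}$ and $\Lambda$ chosen so that $\|\omega\|_{L^1(\R_+)}=1/2$, we obtain
$$y\leq e^{-\Lambda t}y(0)+\omega*(y+\eps^2)+C\,\omega*\min\bigl(\|u\|_{L^\infty},\|\nabla u\|_{L^2}\bigr).$$
Taking the supremum in time and using \eqref{eq:GN} and \eqref{eq:uL2} gives
\begin{equation}\label{eq:usup}
\sup_{[0,T]}\|u\|_{W^{1,\infty}}\lesssim\eps.
\end{equation}
Moreover, $z:=(y-\eps^2)_+$ satisfies $z\leq e^{-\Lambda t}y(0)+\omega*z+C\omega*\|\nabla u\|_{L^2}$. By Young's convolution inequality,
\begin{equation}\label{eq:z}
\|\nabla u(t)\|_{L^\infty}\leq\eps^2+z(t)\with\int_0^Tz^2\lesssim\eps^2.
\end{equation}

\subsubsection*{Estimates for the density}
By \eqref{eq:boot}, we have $\eps^2\lesssim\alpha$. Hence \eqref{eq:usup} and \eqref{eq:z} yield
$$\rho^{-1}|\div u|\lesssim\eps\andf\rho^{-1}|\det\nabla u|\lesssim\eps^2\alpha+z^2.$$
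Along each trajectory, \eqref{eq:k} therefore reads $k'+\alpha k=\alpha f+h$ with $f=(\gamma-1)g+O(\eps)$ and $\int_0^T|h|\lesssim\eps^2$. Since $k=\kappa+O(\eps)$, we deduce from \eqref{eq:ode} that
$$-M-C\eps\leq\kappa\leq M+C\eps+(\gamma-1)\max_{[0,T]}G\quad\hbox{on }\ [0,T]\times\Omega.$$
Assume that $C\eps\leq1$. Applying Corollary \ref{c:static}(ii) at a time where $G$ is maximal, we find that $G\leq G_*$ on $[0,T]$. Then \eqref{eq:L} gives $\|n\|_{W^{1,\infty}}\leq L$. Also, \eqref{eq:usup} gives $\|u\|_{L^\infty}\leq1/2$ for small $\eps$.

By continuity, all these bounds hold on $[0,T^*)$, and $T^*=\infty$ by \eqref{eq:cont}. We have also shown that $\kappa$ is bounded. In the original variables, this is \eqref{eq:unif}.

\subsection{Decay in the diffusive scaling}
From now on, $\Omega=\T^2$ and $(\rho,u)(t,x)$ denotes $(\rho^\nu,\nu u^\nu)(\nu t,x)$. Thus
\begin{equation}\label{eq:diff}
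\d_t\rho+\div(\rho u)=0,\qquad\eps^2\rho D_tu-\div(\rho\,\bS u)+\nabla(P(\rho))=0.
\end{equation}
Both conditions in \eqref{eq:norm} persist in time. In particular, $\|u\|_{H^1}\lesssim\|\nabla u\|_{L^2}$. Set
$$E:=\int\Bigl(\frac{\eps^2}2\rho|u|^2+\Pi(\rho)\Bigr),\qquad\xi:=\nabla\Delta^{-1}(\rho-1),\qquad J:=\eps^2\int\rho u\cdot\xi.$$
By \eqref{eq:unif}, $E$ is comparable to $\eps^2\|u\|_{L^2}^2+\|\rho-1\|_{L^2}^2$. We have $|J|\lesssim E$, $E'\leq-c\|\nabla u\|_{L^2}^2$ and
\begin{align*}
J'&=\int P(\rho)(\rho-1)+\int\rho\,(\eps^2u\otimes u-\bS u):\nabla\xi-\eps^2\int\rho u\cdot\nabla\Delta^{-1}\div(\rho u)\\
&\geq c\|\rho-1\|_{L^2}^2-C\|\nabla u\|_{L^2}^2.
\end{align*}
For small $\eta>0$, the functional $E-\eta J$ is thus comparable to $E$, and its derivative is at most $-c(E+\|\nabla u\|_{L^2}^2)$. Hence it decays exponentially. Since $n$ is bounded in $W^{2,4}$, interpolation provides $\delta>0$ such that
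\begin{equation}\label{eq:decay}
\|n(t)\|_{W^{1,\infty}}\lesssim e^{-\delta t}\andf\int_0^\infty e^{\delta t}\|\nabla u\|_{L^2}^2\,dt\lesssim1.
\end{equation}

\subsection{Passing to the limit}

\subsubsection*{The elliptic problem}
Let $\rho$ and $q$ be densities of mass $1$ whose logarithms are bounded in $W^{1,\infty}$. The form $\frac12\int\rho\,\bS v:\bS\phi$ is coercive on $H^1$ modulo constants. So there is a unique $V[\rho]\in H^1$ such that
$$\div(\rho\,\bS V[\rho])=\nabla(P(\rho))\andf\int\rho V[\rho]=0.$$
It satisfies $\Delta V=\rho^{\gamma-1}\nabla n-\bS V\,\nabla n$. Elliptic regularity, used first in $L^2$ and then in $L^4$, yields
$$\|V[\rho]\|_{W^{1,\infty}}\lesssim\|V[\rho]\|_{W^{2,4}}\lesssim\|\log\rho\|_{W^{1,\infty}}.$$
Put $a:=\rho-q$, $\,U:=V[\rho]-V[q]$ and $\zeta:=\|\log\rho\|_{W^{1,\infty}}+\|\log q\|_{W^{1,\infty}}$. Then
$$\div(q\,\bS U)=\nabla\bigl(P(\rho)-P(q)\bigr)-\div(a\,\bS V[\rho])\andf\int qU=-\int aV[\rho].$$
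Testing against $U$ gives the first inequality below:
\begin{equation}\label{eq:V}
\|U\|_{H^1}\lesssim\|a\|_{L^2},\qquad\|\div U-a\|_{L^2}\lesssim\zeta\|a\|_{L^2}.
\end{equation}
The second one follows from $\int a=0$, from $P'(1)=1$, and from the same equation written as
$$\Delta U-\nabla a=\nabla\bigl(P(\rho)-P(q)-a\bigr)-\div\bigl(a\,\bS V[\rho]+(q-1)\bS U\bigr).$$

\subsubsection*{The effective velocity}
Following \cite{D26}, we associate with the solution of \eqref{eq:diff} the field $w:=u-V[\rho]$. It satisfies $\int\rho w=0$ and
$$\eps^2\rho D_tw-\div(\rho\,\bS w)=-\eps^2\rho\,\bigl(\d_tV[\rho]+u\cdot\nabla V[\rho]\bigr).$$
By \eqref{eq:V}, $\|\d_tV[\rho]\|_{L^2}\lesssim\|\d_t\rho\|_{L^2}\lesssim\|\nabla u\|_{L^2}$. Therefore
$$\eps^2\frac d{dt}\int\rho|w|^2+c\|w\|_{H^1}^2\lesssim\eps^4\|\nabla u\|_{L^2}^2\andf\eps^2\|w(0)\|_{L^2}^2\lesssim1.$$
Multiply by $\varphi(t):=e^{\delta t}\min(e^{\delta t/\eps^2},\eps^{-2})$, which satisfies $\eps^2\varphi'\leq2\delta\varphi$. Decreasing $\delta$ if necessary and using \eqref{eq:decay}, we get $\int_0^\infty\varphi\|w\|_{H^1}^2\lesssim1$. As $\int_0^\infty\varphi^{-1}\lesssim\eps^2$, the Cauchy-Schwarz inequality gives
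\begin{equation}\label{eq:w}
\int_0^\infty\|w\|_{H^1}\,dt\lesssim\eps.
\end{equation}

\subsubsection*{Stability}
Let $\rho$ and $q$ solve the mass equation with velocities $V[\rho]+w$ and $V[q]+\widetilde w$, respectively. Then
$$\d_ta+\div(aV[\rho])+\div(qU)=\div(q\widetilde w-\rho w).$$
By \eqref{eq:V}, $\|\div(qU)-a\|_{L^2}\lesssim\zeta\|a\|_{L^2}$. An $L^2$ estimate thus gives
\begin{equation}\label{eq:stab}
\frac d{dt}\|a\|_{L^2}+\|a\|_{L^2}\leq C\zeta\|a\|_{L^2}+C\bigl(\|w\|_{H^1}+\|\widetilde w\|_{H^1}\bigr).
\end{equation}
On bounded time intervals, and with constants depending on the two solutions, this proves the uniqueness claimed in Theorem \ref{thm:main}. If both densities decay as in \eqref{eq:decay}, then $\zeta$ is integrable on $\R_+$ and
\begin{equation}\label{eq:stab2}
\sup_{t\geq0}\|a\|_{L^2}+\int_0^\infty\|a\|_{L^2}\lesssim\|a(0)\|_{L^2}+\int_0^\infty\bigl(\|w\|_{H^1}+\|\widetilde w\|_{H^1}\bigr).
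\end{equation}

\subsubsection*{End of the proof}
Let $q_0$ be as in Theorem \ref{thm:main}. Mollify $\log q_0$ and normalize the mass. This produces smooth densities that converge uniformly to $q_0$ and, with zero velocity, satisfy \eqref{eq:data} for a common $M$. Solve \eqref{eq:diff} with these data, along a sequence $\eps\to0$. By \eqref{eq:w} and \eqref{eq:stab2}, the densities form a Cauchy sequence in $\mathcal C_b(\R_+;L^2)$. The limit $q$ inherits the bounds on the density in \eqref{eq:unif} and \eqref{eq:decay}. By \eqref{eq:V} and \eqref{eq:w}, it solves \eqref{eq:limit} with $v=V[q]$.

For all finite $p$, we have $\log q\in L^\infty(\R_+;W^{2,p})$ and thus $v\in L^\infty(\R_+;W^{3,p})$. So \eqref{eq:key} holds for $(\log q,v)$ in the sense of distributions, and \eqref{eq:kappalimit} follows. Suppose that $q_0\in C^\infty$ and that $\log q\in L^\infty_{loc}(\R_+;C^{j,1/2})$, which is true for $j=1$. Then $v$ is $C^{j+1,1/2}$ in space. Integrating \eqref{eq:kappalimit} along its flow shows that $\kappa$ is $C^{j-1,1/2}$, so that $\log q$ is $C^{j+1,1/2}$, locally uniformly in time. By induction, $q(t)\in C^\infty$.

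Finally, let $q_0=\rho_0$. Since $u-v=w+U$, Inequality \eqref{eq:rate} follows from \eqref{eq:stab2} with $\widetilde w=0$, together with \eqref{eq:V} and \eqref{eq:w}. Applying \eqref{eq:GN} to $a$ gives \eqref{eq:rateinf}. \qed

\section{The case of arbitrary viscosity}\label{s:any}

This section proves Theorem \ref{thm:vacuum}. We return to the variables of \eqref{eq:nu}, where $\eps>0$ is now fixed and arbitrary. Assume that the lifespan $T$ is finite and that $\rho\geq c>0$ on $[0,T)\times\Omega$. Constants may depend on $\gamma$, $\eps$, $c$ and the data. By \eqref{eq:energy}, the densities $\rho(t)$ are admissible for a fixed $M$, and
\begin{equation}\label{eq:diss}
\sup_{t<T}\|u(t)\|_{L^2}^2+\int_0^T\|\nabla u\|_{L^2}^2\,dt<\infty.
\end{equation}
The velocity is no longer small. We use instead that its dissipation on short time intervals is small. Define
$$N(t):=\sup_{[0,t]\times\Omega}\Bigl(g+\frac{|\nabla u|}\rho\Bigr).$$
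If $N$ stays bounded, then so does $\rho$, by Corollary \ref{c:static}(iii). Then $\nabla n$ and $\nabla u$ are bounded too, which contradicts \eqref{eq:cont}. Hence $N(t)\to\infty$ as $t\to T$. We shall deduce the existence of a sequence that Proposition \ref{p:static} excludes.

\subsection{A pointwise estimate for the velocity gradient}
Fix $t^*<T$ close to $T$, write $N:=N(t^*)$, and introduce the length
$$\ell:=(N\rho)^{-1/2}\leq(cN)^{-1/2}.$$
On $[0,t^*]\times\Omega$, we have $|\nabla n|\leq\ell^{-1}$ and $|\nabla u|\leq\ell^{-2}$. It follows that
\begin{equation}\label{eq:ell}
|\nabla\ell|\leq1/2\andf|D_t\ell^2|\leq2.
\end{equation}

\begin{lem}\label{l:point}
If $N$ is large enough then, at every point $(t,x)$ of $[T/2,t^*]\times\Omega$,
\begin{equation}\label{eq:point}
\ell^4|\nabla u|^2\lesssim\int_{t-\ell^2/4}^t\|\nabla u\|_{L^2}^2+(\alpha\ell^2)^2\andf\alpha\ell^2\lesssim N^{-1/\gamma}.
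\end{equation}
\end{lem}
\begin{proof}
Let $\ell_0$ and $\alpha_0$ be the values of $\ell$ and $\alpha$ at $(t,x)$, and let $X$ be the trajectory through that point. Consider the tube
$$t-\ell_0^2/4\leq s\leq t,\qquad|y-X(s)|\leq\ell_0/2.$$
By \eqref{eq:ell}, we have $\ell_0/3\leq\ell\leq3\ell_0/2$ there, so $\rho$ is comparable to $\rho(t,x)$. In particular, \eqref{eq:loc} gives $\rho(t,x)^\gamma\ell_0^2\lesssim1$. Hence $\alpha_0\ell_0^2\lesssim\ell_0^{2/\gamma}\lesssim N^{-1/\gamma}$.

On $Q:=(-1/4,0]\times B(0,1/2)$, define
$$W(\tau,z):=\ell_0\,u\bigl(s,X(s)+\ell_0z\bigr)\with s=t+\ell_0^2\tau.$$
In the tube, both $|\nabla n|$ and $|u(s,y)-X'(s)|$ are bounded by $C\ell_0^{-1}$. So \eqref{eq:nu} implies
$$|\d_\tau W-\Delta W|\lesssim|\nabla W|+\alpha_0\ell_0^2\quad\hbox{in }\ Q.$$
Let $A:=\|\nabla W\|_{L^2(Q)}+\alpha_0\ell_0^2$. Testing against a spatial cut-off shows that a weighted mean of $W(\tau)$ varies by at most $CA$. By Poincar\'e's inequality, $\|W-W_0\|_{L^2(Q)}\lesssim A$ for some constant vector $W_0$.

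We now apply the interior $W^{2,1}_p$ estimates for the heat equation and the parabolic Sobolev embeddings \cite{LSU}, on nested cylinders, with $p=2,4,8$. They bound $\nabla W$ by $CA$ successively in $L^4$, $L^8$ and $L^\infty$. Since $\nabla W(0,0)=\ell_0^2\nabla u(t,x)$, and $\|\nabla W\|_{L^2(Q)}^2$ is the integral of $|\nabla u|^2$ over the tube, the lemma follows.
\end{proof}

\subsection{Pointwise bounds for the curvature}
Below, $o(N)$ refers to the limit $t^*\to T$, uniformly on $[0,t^*]\times\Omega$. By \eqref{eq:diss}, the integral in \eqref{eq:point} tends to $0$ uniformly. As the solution is smooth on $[0,T/2]$, we get
\begin{equation}\label{eq:o1}
\rho^{-1}|\nabla u|=N\ell^2|\nabla u|=o(N).
\end{equation}
Next, fix $t_0\in[T/2,T)$ and follow a trajectory. For $t\in[t_0,t^*]$, Lemma \ref{l:point} gives
$$\frac{|\nabla u|^2}\rho=N\ell^2|\nabla u|^2\lesssim Nb(t)+\alpha N^{1-1/\gamma}\with b(t):=\frac1{\ell(t)^2}\int_{t-\ell(t)^2/4}^t\|\nabla u(s)\|_{L^2}^2\,ds.$$
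In the last integral, \eqref{eq:ell} ensures that $\ell(s)$ and $\ell(t)$ are comparable, and that $0\leq t-s\leq\ell(s)^2/2$. By Fubini's theorem,
$$\int_{t_0}^{t^*}b\lesssim\int_{t_0-(cN)^{-1}}^T\|\nabla u\|_{L^2}^2.$$
The integral of $|\nabla u|^2/\rho$ over $[0,t_0]$ is bounded independently of $t^*$ and of the trajectory. We insert these bounds and \eqref{eq:o1} in \eqref{eq:k}, and apply \eqref{eq:ode}. Since $0\leq g\leq N$ and $t_0$ may be taken arbitrarily close to $T$, we conclude that
\begin{equation}\label{eq:o2}
-o(N)\leq\kappa\leq(\gamma-1)N+o(N).
\end{equation}

\subsection{Absence of concentration}
Let $\sigma:=\rho k=-\Delta n-\div u$. We have $D_t(\alpha/\rho)=(2-\gamma)(\alpha/\rho)\,\div u$. Hence \eqref{eq:k} gives
$$(D_t+\alpha)\Bigl(k+\frac\alpha\rho\Bigr)=(\gamma-1)\alpha g+\frac{\alpha^2-(\gamma-1)\alpha\,\div u-2\det\nabla u}\rho\geq-C\,\frac{|\nabla u|^2}\rho\cdotp$$
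Denote by $X_t$ the flow of $u$, and set
$$\Phi(y):=\int_0^T\frac{|\nabla u|^2}\rho\bigl(t,X_t(y)\bigr)\,dt.$$
Integrating along trajectories, we obtain
\begin{equation}\label{eq:sigma}
\sigma_-(t)\leq\alpha+C\rho+C\rho\,\Phi\circ X_t^{-1}.
\end{equation}
If $\gamma=1$, then $\sigma_+$ obeys the same bound, because
$$(D_t+\alpha)\Bigl(k-\frac\alpha\rho\Bigr)=-\frac{\alpha^2+2\alpha\,\div u+2\det\nabla u}\rho\leq C\,\frac{|\nabla u|^2}\rho\cdotp$$

By \eqref{eq:loc}, the first two terms on the right of \eqref{eq:sigma} do not concentrate. For the third one, conservation of mass gives, for any disc $B$ of radius less than $1/2$,
$$\int_B\rho\,\Phi\circ X_t^{-1}=\int_{X_t^{-1}(B)}\rho_0\Phi,\qquad\int_{X_t^{-1}(B)}\rho_0=\int_B\rho,\qquad\int\rho_0\Phi=\int_0^T\|\nabla u\|_{L^2}^2.$$
Thus $\Phi$ is a fixed function of $L^1(\rho_0\,dy)$, integrated over sets whose $\rho_0$-measure tends uniformly to $0$ with the radius of $B$. Therefore the family $(\sigma_-(t))_{t<T}$ does not concentrate. If $\gamma=1$, neither does $(\sigma_+(t))_{t<T}$.

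\subsection{Conclusion}
Choose times $t_j\to T$ such that the supremum defining $N(t_j)$ is reached at time $t_j$, and set $(\rho_j,u_j):=(\rho,u)(t_j)$. By \eqref{eq:o1}, we have $G_j=(1+o(1))N(t_j)$. Property (a) of Proposition \ref{p:static} follows from $\rho\geq c$ and \eqref{eq:diss}. Property (b) has just been proved, and (c) follows from \eqref{eq:o1} and \eqref{eq:o2}. This contradicts the proposition, and proves Theorem \ref{thm:vacuum}. \qed

\begin{thebibliography}{99}

\bibitem{BD} D. Bresch and B. Desjardins: Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, {\em Comm. Math. Phys.} {\bf 238} (2003).

\bibitem{BVY} D. Bresch, A. Vasseur and C. Yu: Global existence of entropy-weak solutions to the compressible Navier-Stokes equations with non-linear density dependent viscosities, {\em J. Eur. Math. Soc.} {\bf 24} (2022).

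\bibitem{BM} H. Brezis and F. Merle: Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, {\em Comm. Partial Differential Equations} {\bf 16} (1991).

\bibitem{CLZ} G.-Q. G. Chen, L. Liu and S. Zhu: Development of implosions of solutions to the three-dimensional degenerate compressible Navier-Stokes equations, arXiv:2603.10141.

\bibitem{CZZ} G.-Q. G. Chen, J. Zhang and S. Zhu: Global regular solutions of the compressible Navier-Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

\bibitem{D00} R. Danchin: Global existence in critical spaces for compressible Navier-Stokes equations, {\em Invent. Math.} {\bf 141} (2000).

\bibitem{D26} R. Danchin: High viscosity limit for the multi-dimensional compressible Navier-Stokes equations, arXiv:2603.15209.

\bibitem{Des} B. Desjardins: Regularity of weak solutions of the compressible isentropic Navier-Stokes equations, {\em Comm. Partial Differential Equations} {\bf 22} (1997).

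\bibitem{Don} S. K. Donaldson: Remarks on gauge theory, complex geometry and 4-manifold topology, in {\em Fields Medallists' Lectures}, World Scientific, 1997.

\bibitem{Fuj} A. Fujiki: Moduli space of polarized algebraic manifolds and K\"ahler metrics, {\em Sugaku Expositions} {\bf 5} (1992).

\bibitem{Hoff} D. Hoff: Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, {\em J. Differential Equations} {\bf 120} (1995).

\bibitem{HLX} X. Huang, J. Li and Z. Xin: Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier-Stokes equations, {\em Comm. Pure Appl. Math.} {\bf 65} (2012).

\bibitem{Kanel} Ya. I. Kanel': On a model system of equations of one-dimensional gas motion, {\em Differential Equations} {\bf 4} (1968).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva: {\em Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

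\bibitem{Lei} Q. Lei: Global well-posedness of classical solutions to the multi-dimensional degenerate compressible Navier-Stokes equations with large spherically symmetric initial data, arXiv:2604.18306.

\bibitem{Li} K. Li: Global strong solutions and large-time behavior for radial compressible Navier-Stokes flow with density-dependent viscosities on a disk and in the plane, arXiv:2611.27108.

\bibitem{LLY} Q. Li, Z. Liang and Z. Ye: Global large-data strong solutions to the 2D barotropic compressible Navier-Stokes equations with linear bulk viscosity, arXiv:2611.29247.

\bibitem{PLL} P.-L. Lions: {\em Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LXY} T.-P. Liu, Z. Xin and T. Yang: Vacuum states for compressible flow, {\em Discrete Contin. Dynam. Systems} {\bf 4} (1998).

\bibitem{MN} A. Matsumura and T. Nishida: The initial value problem for the equations of motion of viscous and heat-conductive gases, {\em J. Math. Kyoto Univ.} {\bf 20} (1980).

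\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel: On the implosion of a compressible fluid II: Singularity formation, {\em Ann. of Math.} {\bf 196} (2022).

\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang: A Beale-Kato-Majda blow-up criterion for the 3-D compressible Navier-Stokes equations, {\em J. Math. Pures Appl.} {\bf 95} (2011).

\bibitem{VK} V. A. Vaigant and A. V. Kazhikhov: On existence of global solutions to the two-dimensional Navier-Stokes equations for a compressible viscous fluid, {\em Siberian Math. J.} {\bf 36} (1995).

\bibitem{VY} A. Vasseur and C. Yu: Existence of global weak solutions for 3D degenerate compressible Navier-Stokes equations, {\em Invent. Math.} {\bf 206} (2016).

\bibitem{VH} A. I. Vol'pert and S. I. Hudjaev: On the Cauchy problem for composite systems of nonlinear differential equations, {\em Math. USSR Sbornik} {\bf 16} (1972).

\bibitem{Yu} C. Yu: Inertial limit of global weak solutions for compressible Navier-Stokes, arXiv:2603.11432.

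\end{thebibliography}
\end{document}
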